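\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\begin{document}

\title{Quenched landscape statistics of the $p$-spin Ising model\\ in a magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of local optima (metastable states) in a typical sample of the infinite-range $p$-spin Ising model is determined in a non-zero field $h$. We prove that its exponential growth rate is given by an explicit replica-symmetric formula with three order parameters, and that the overlap between two randomly chosen optima converges to one of these parameters. For every $p\ge3$ this holds in weak fields, near the typical energy and near every energy at which the zero-field pair count is dominated by zero overlap. For large $p$ it holds at all fields below a narrow window around $h_p\sim\sqrt{2p\ln2}$. Across this window the overlap jumps from $O(1/p)$ to nearly one.
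\end{abstract}

\noindent{\bf Short title:} quenched landscape of the $p$-spin model

\section{Introduction}

An adaptive walk on a fitness landscape stops when it reaches a local optimum. The number of optima and their mutual similarity are therefore basic measures of how a landscape constrains evolution \cite{Kauffman}. A standard family of landscapes with adjustable ruggedness \cite{Amitrano} assigns to a sequence $\sigma\in\{-1,1\}^N$ the fitness $-\cH(\sigma)$, where
\begin{equation}\label{ham}
\cH(\sigma)=-\sum_{i_1<\dots<i_p}J_{i_1\dots i_p}\sigma_{i_1}\cdots\sigma_{i_p}-h\sum_i\sigma_i
\end{equation}
is the $p$-spin energy \cite{Derrida,Gross}. The couplings are independent centred Gaussians of variance $(p-1)!/N^{p-1}$, so that the local fields have asymptotically unit variance. A state is an \emph{optimum} if every single spin flip raises its energy.

The average number of optima was first computed for $p=2$ \cite{Tanaka,Bray,Dean}. De Oliveira and Fontanari \cite{OF} obtained it for all $p$, $h$ and energy densities $\epsilon$, together with the average number of pairs of optima with a given overlap. (Their fields and energies are ours multiplied by $\sqrt{p/2}$.) Solving their equations numerically, they found a range of energies in which zero overlap dominates at $h=0$, and a jump of the dominant overlap as a function of $h$ for $p\ge7$. Rigorous first moments were derived in \cite{ADLO} for $p=2$ and recently in \cite{MW} for general mixtures in a field.

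These are annealed results, and they may reflect rare samples. For $p=2$ and $h=0$, the second moment method has given the existence of almost stable states in typical samples \cite{DGZ}; see \cite{MSS} for the related problem on random graphs. In a field, the calculation of \cite{OF} indicates that the second moment exceeds the square of the first exponentially, so that the method fails. The closest earlier work on the typical, or quenched, number in a field is Roberts' non-rigorous replica calculation for $p=2$ \cite{Roberts}. We know of no published proof of such a formula for any $p$.

Our aim is to determine the quenched number of optima and their actual overlap for $p\ge3$ and $h\ne0$. The answer is given by equations (\ref{RS}) and (\ref{F}) below. Theorem~\ref{weak} establishes it for every $p\ge3$ in weak fields, as a function of the energy. Theorem~\ref{large} establishes it for large $p$ at fields up to order $\sqrt p$, and shows that the jump found in \cite{OF} then occurs in typical samples.

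The strategy of conditioning on a TAP-like iteration before taking moments is due to Bolthausen \cite{B1,B2} and to Ding and Sun \cite{DS}; see also \cite{BY}. Two further difficulties arise here. Each coupling enters several hard constraints, so the iteration must carry a second vector, conjugate to the local field. Also, the number of exact optima is not a Lipschitz function of the couplings. We handle this by counting states surrounded by an energy barrier. The use of a stability margin to produce a barrier appears, for $p=2$, in \cite{Sellke}, and the use of concentration to amplify a second moment bound goes back to Frieze \cite{Frieze}.

Section~\ref{s2} presents the formula and three sufficient conditions for its validity, and Section~\ref{s3} sets up the conditioning. The conditional average numbers of optima and of pairs are estimated in Sections~\ref{s4} and \ref{s5}, and the typical number is deduced in Section~\ref{s6}. The conditions are verified for weak fields in Section~\ref{s7} and for large $p$ in Section~\ref{s8}. Section~\ref{s9} concludes.

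\section{The formalism}\label{s2}

Throughout, $p\ge3$. We write $a\cdot b=N^{-1}\sum_ia_ib_i$ and $|a|^2=a\cdot a$. For pairs of vectors such as $X=(\sigma,v)$, the symbol $X\cdot X'$ denotes the $2\times2$ matrix of scalar products. For matrices, $M:M'=\sum_{ab}M_{ab}M'_{ab}$. The centred Gaussian density of variance $s$ is $\phi_s$, with $\phi=\phi_1$ and $\Phi'=\phi$, and $S(a)=-a\ln a-(1-a)\ln(1-a)$. ``With high probability'' means with probability tending to one as $N\to\infty$.

It is convenient to restore the terms with repeated indices. Let
\[
H(\sigma)=p^{-1/2}N^{-(p-1)/2}\sum_{i_1,\dots,i_p}\tilde J_{i_1\dots i_p}\sigma_{i_1}\cdots\sigma_{i_p}
\]
with independent standard Gaussians $\tilde J$. The terms with distinct indices give the interaction in (\ref{ham}). Put
\[
x=\nabla H(\sigma),\qquad \epsilon(\sigma)=-\sigma\cdot x/p-h\,\sigma\cdot{\bf 1}.
\]
Union bounds show that, with high probability and for all states, $|x|\le3\sqrt p$ and $|H(\sigma)-H(\sigma')|\le2N|\sigma-\sigma'|$. They also show that the gradient of the added terms has norm $O(N^{-1/2})$: its scalar product with a unit vector has variance $O(N^{-2})$, and a net of $5^N$ unit vectors suffices. In particular $\epsilon(\sigma)=\cH(\sigma)/N+o(1)$.

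The covariance of $v\cdot\nabla H(\sigma)$ and $v'\cdot\nabla H(\sigma')$ is $\Gamma(X\cdot X')/N$, where
\begin{equation}
\Gamma(Q)=Q_{11}^{p-1}Q_{22}+(p-1)Q_{11}^{p-2}Q_{12}Q_{21}.
\end{equation}

The order parameter is a positive semidefinite matrix $A=\left(\begin{smallmatrix}q&r\\r&w\end{smallmatrix}\right)$. Let $\zeta=(y,z)$ be a centred Gaussian vector with covariance $C=\nabla\Gamma(A)$, that is,
\[
C_{11}=(p-1)\left[q^{p-2}w+(p-2)q^{p-3}r^2\right],\quad C_{12}=(p-1)q^{p-2}r,\quad C_{22}=q^{p-1}.
\]
Given a real number $\mu$, set $s=1-C_{22}$ and $\lambda=\mu-C_{12}$, and define the single-site partition function
\begin{equation}\label{Z}
Z(\zeta)=\sum_{\sigma=\pm1}\int_{\sigma(x+h)>\gamma}dx\;e^{\beta\sigma(x/p+h)+y\sigma}\,\phi_s(x-z-\lambda\sigma).
\end{equation}
Here $\beta$ is conjugate to the energy, and $\gamma$ is an auxiliary margin which is zero in the final results. For $\beta=\gamma=0$,
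\[
Z=e^{y}\,\Phi\Big(\frac{\lambda+z+h}{\sqrt s}\Big)+e^{-y}\,\Phi\Big(\frac{\lambda-z-h}{\sqrt s}\Big).
\]
Let $\langle\cdot\rangle$ be the average defined by (\ref{Z}), and let $X=(\sigma,v)$ with $v=(x-z-\lambda\sigma)/s$. The replica-symmetric equation and exponent are
\begin{equation}\label{RS}
A=\E\,\langle X\rangle\langle X\rangle^{T},
\end{equation}
\begin{equation}\label{F}
f=\max_{\mu\in I}F(\mu),\qquad F(\mu)=\E\ln Z-\frac{C_{11}}2+\frac{p-1}{2}\,\Gamma(A)-\frac{\mu^2}{2(p-1)},
\end{equation}
where $A$ solves (\ref{RS}) and the interval $I$ is specified below. We denote the maximizer by $\mu_*$, and put $\epsilon_*=-\E\langle\sigma(x/p+h)\rangle$ at $\mu_*$. Setting $A=0$ instead gives the annealed function $F_a(\mu)$, whose maximum is the first moment exponent of \cite{OF} in canonical form. We write $(m_0,n_0)=\langle X\rangle$ at $A=0$.

To state the conditions, fix $L\ge10\max(p,|h|,|\beta|)$, an interval $I=[\mu_-,\mu_+]\subset[-L/10,L/10]$, an interval $E$ of energy densities, and $\rho\in(0,1)$ such that
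\begin{equation}\label{small}
\eta:=\rho^{p-2}\le L^{-c_0}.
\end{equation}
The letter $K$ stands for quantities bounded by an absolute power of $L$, and may change from line to line. The absolute constant $c_0$ is taken so large that all the products $K\sqrt\eta$ that occur are small.

Call $\sigma$ \emph{admissible} if $|x|\le L$, $\epsilon(\sigma)\in E$, and $\sigma_i(x_i+h)>\gamma$ for all $i$. Give it the \emph{weight} $e^{-\beta N\epsilon(\sigma)}$, and give a pair the product of its weights.

Positive $\gamma$ will serve for lower bounds and negative $\gamma$ for upper bounds. For $\gamma<0$, an optimum of $\cH$ can violate the inequalities only at a bounded number of sites and by bounded amounts, and we count such states as admissible too. They need no separate treatment. Reflecting the offending $x_i$ in their thresholds preserves Lebesgue measure and is polynomially many to one. It changes each Gaussian density used below by a factor $e^{o(N)}$, because the inverse covariances are bounded.

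Call a pair \emph{far from typical}, or simply \emph{far}, if $|\sigma\cdot\sigma'|>\rho$ or if one of $|\sigma\cdot x'|$, $|x\cdot\sigma'|$, $|x\cdot x'|$ exceeds $L^3\rho$. Put $I'=[\mu_-+1,\mu_+-1]$. The conditions are the following, with $F_a$ and $f$ evaluated at $\gamma=0$.
\begin{itemize}
\item[(A)] On $I$ one has $m_0^2<\rho$, $n_0^2<\rho$ and $F_a''<-1/(2p)$. The global maximum of $F_a$ lies in the interior of $I'$.
\item[(B)] $\sup_{\mu\notin I'}F_a(\mu)<f$, and $\epsilon_*$ lies in the interior of $E$.
\item[(C)] For some $\gamma<0$ and $c>0$, the mean weight of the far admissible pairs is at most $e^{N(2f-c)}$ for large $N$.
\end{itemize}

We first check that (A) makes (\ref{F}) well defined. Let $\cB$ be the set of pairs $U=(m,n)$ with $|m|^2\le(1+1/p)\rho$ and $|n|^2\le L^4\rho$. If $|Q_{11}|\le(1+1/p)\rho$ and the other entries of $Q$ are at most $K\rho$ in size, then
\begin{equation}\label{Gam}
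|\nabla\Gamma(Q)|\le K\eta\rho,\qquad|\nabla^2\Gamma(Q)|\le K\eta .
\end{equation}
Given $\sigma$, the variable $v$ is a Gaussian restricted to a half-line. It is sub-Gaussian, with mean at most $K(1+|z|)$ in size. The derivatives of $\ln Z$ therefore grow at most polynomially in $z$, with constants $K$.

By the Gaussian interpolation formula $d\,\E\chi(\zeta)=\frac12\E\nabla^2\chi:dC$, the averages above have derivatives in $(C,\mu)$ bounded by $K$. Hence the right side of (\ref{RS}) is $K\eta$-Lipschitz in $A$ and lies within $K\eta\rho$ of its value at $A=0$. By (A) it is a contraction of the set of Gram matrices of $\cB$. We always take $A$ to be its fixed point.

At fixed $s$ and $\lambda$, interpolation gives
\begin{equation}\label{dlnZ}
d\,\E\ln Z=\tfrac12\left(\E\langle XX^T\rangle-\mathrm{diag}(0,1/s)-\E\langle X\rangle\langle X\rangle^T\right):dC .
\end{equation}
Including the variations of $s$ and $\lambda$, and using Euler's relation $(p-1)\,d\Gamma=A:dC$, we find
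\begin{equation}\label{dF}
dF=\tfrac12\left(A-\E\langle X\rangle\langle X\rangle^T\right):dC+\Big(\E\langle\sigma v\rangle-\frac{\mu}{p-1}\Big)d\mu .
\end{equation}
It follows that $|F-F_a|\le K\eta$ and that $F'-F_a'$ is $K\eta$-Lipschitz. Thus $F$ is strongly concave, its maximizer is unique and interior, and
\begin{equation}\label{stat}
\mu_*=(p-1)\,\E\langle\sigma v\rangle .
\end{equation}
All these quantities are continuous in $\beta$, $h$ and $\gamma$. In particular (A)--(C) persist for all small $\gamma$ of either sign. They are assumed until the end of Section~\ref{s6}.

\section{Conditioning on the couplings}\label{s3}

Let $a$ run over the multi-indices of degree $p-1$ in the letters $1,\dots,k$, and let $t(a)$ be the largest letter present in $a$. Take independent standard Gaussian vectors $G_a\in\mathbb R^N$ and define
\[
G(m)=\sum_a\sqrt{(p-1)!/a!}\;m^aG_a,\qquad m\in\mathbb R^k.
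\]
The $N$ components of $G$ are independent Gaussian fields with covariance $(m\cdot m')^{p-1}$, where $m\cdot m'=\sum_jm_jm'_j$. Let $e_1,\dots,e_k$ be orthonormal vectors such that $e_1$ is deterministic and $e_{j+1}$ depends only on the $G_a$ with $t(a)\le j$. We identify their span $V$ with $\mathbb R^k$ and write $P$ for the projection on $V$.

\begin{lemma}\label{cond}
The function $H$ can be realized as $H(\sigma)=N\,G(P\sigma)\cdot\sigma+\tilde H(\sigma)+H_{\rm err}(P\sigma)$. Here $H_{\rm err}$ is a polynomial with coefficients of order $\sqrt N$. Given the $\sigma$-field $\cF$ generated by $G$ and $H_{\rm err}$, the function $\tilde H$ is a centred Gaussian with covariance
\[
\frac Np\left[R^p-R_V^p-pR_V^{p-1}(R-R_V)\right],\qquad R=\sigma\cdot\sigma',\quad R_V=P\sigma\cdot P\sigma'.
\]
\end{lemma}

\begin{proof}
Complete the $e_j$ to an orthonormal basis and expand $H$ in monomials of the coordinates $\hat\sigma_j=\sigma\cdot e_j$. For a fixed basis the coefficients are independent Gaussians. For $j>t(a)$, the coefficient of $\hat\sigma^a\hat\sigma_j$ has variance $N(p-1)!/a!$, and we identify it with $N\sqrt{(p-1)!/a!}\;G_a\cdot e_j$. The components of $G_a$ with $j\le t(a)$ are supplied by independent Gaussians. They are $O(N^{-1/2})$ and contribute only to $H_{\rm err}$. So do the finitely many monomials in the first $k$ coordinates whose largest letter is repeated.

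The remaining monomials contain at least two letters above $k$, counted with multiplicity. They form $\tilde H$ and have the stated covariance. The adaptive choice of basis is justified by induction on $k$: the conditional law of $\tilde H$ is invariant under rotations of $V^\perp$, so it may be expanded in any $\cF$-measurable basis of $V^\perp$.
\end{proof}

Given $\cF$, the vector $x$ is therefore Gaussian, with mean
\begin{equation}\label{mean}
\bar x=G(P\sigma)+DG(P\sigma)^T\sigma+o(1).
\end{equation}
The conditional covariance of $v\cdot\nabla H(\sigma)$ and $v'\cdot\nabla H(\sigma')$ is $N^{-1}$ times
\begin{equation}\label{cov}
\Gamma(Q)-\Gamma(Q_V)-\nabla\Gamma(Q_V):(Q-Q_V),\qquad Q=X\cdot X',\quad Q_V=PX\cdot PX'.
\end{equation}
The covariance matrix $\Sigma_\sigma$ of $x$ equals $1-|P\sigma|^{2p-2}$ times the identity, plus a matrix of rank at most $k+1$. When $|P\sigma|^2\le(1+1/p)\rho$, it is within $K\eta$ in norm of the unconditional covariance $v\mapsto v+(p-1)(\sigma\cdot v)\sigma$.

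We now choose $V$. For $U=(m,n)\in V^2$ put $\zeta(U)=(DG(m)n,\,G(m))$. At each site the covariance of $\zeta(U)$ and $\zeta(U')$ is $\nabla\Gamma(U\cdot U')$. Fix $\mu\in I$, and freeze $s$ and $\lambda$ at the solution of (\ref{RS}). Let $T(U)$ be the pair of vectors obtained by evaluating $\langle X\rangle$ at $\zeta(U)$, site by site.

Starting from $U^0=0$, set $U^{j+1}=T(U^j)$, and adjoin the two components of each iterate to $V$. The sites are independent, so all scalar products converge to deterministic limits. We perform the Gram--Schmidt process with these limits, discarding null vectors; the exact orthonormalization then changes each vector by $o(1)$. For $U,U'\in\cB$, the limiting norms satisfy
\begin{equation}\label{contr}
|T(U)-T(U')|^2\le K|\zeta(U)-\zeta(U')|^2\le K\eta\,|U-U'|^2 .
\end{equation}
The first inequality follows from the polynomial bound on the derivatives of $\langle X\rangle$, H\"older's inequality and the equivalence of Gaussian moments. The second follows by differentiating the covariance of $G$.

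By (A), the iterates stay in $\cB$, away from its boundary, and converge geometrically. Their limiting Gram matrix solves (\ref{RS}) with $s$ and $\lambda$ frozen. That equation is also a contraction, so the limit is $A$. We run the iteration successively for each $\mu$ in a fine grid of $I$ containing $\mu_*$. This gives a single space $V$ containing, for each grid point, a pair $U=U(\mu)$ with
\begin{equation}\label{fix}
T(U)=U+o(1),\qquad U\cdot U=A+o(1).
\end{equation}
By (\ref{contr}), $|U(\mu)-U(\mu_*)|\le K|\mu-\mu_*|+o(1)$.

From now on, $o(1)$ denotes an error that can be made arbitrarily small, on an $\cF$-event of high probability. To make it small one chooses, in this order, a fine grid, many iterations, fine nets in $V$, and large $N$. The constants $K$ do not depend on $k$.

For $U'\in\cB$, let $\nu_{U'}$ be the product over sites of the measures (\ref{Z}) with fields $\zeta(U')$. Thus $X$ has mean $T(U')$ under $\nu_{U'}$.

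\begin{lemma}\label{LD}
Let $X,X'$ be independent samples of $\nu_{U'}$. Let $Y$ be an entry of $X\cdot X$, $X\cdot X'$, $X\cdot T(U)$ or $(X-T(U'))\cdot(X'-T(U'))$, minus its mean. Then the mean of $e^{N\tau Y}$ is at most $e^{KN\tau^2}$ for $|\tau|\le1/K$. Consequently, for $t\le K$,
\[
\nu_{U'}^{\otimes2}(|Y|\ge t)\le2e^{-Nt^2/K},\qquad
\nu_{U'}\big(|P(X-T(U'))|\ge t\big)\le e^{-N(t^4/K-o(1))}.
\]
\end{lemma}

\begin{proof}
Each site contributes a polynomial of degree at most two in sub-Gaussian variables of size $K(1+|z_i|+|z_i'|)$, where $z$ and $z'$ belong to $\zeta(U)$ and $\zeta(U')$. For $|\tau|\le1/K$, its centred log-Laplace transform is at most $K\tau^2\exp[(z_i^2+z_i'^2)/8]$. The average of these exponentials over the sites is bounded, since $z_i$ and $z_i'$ have variance at most one. This proves the first two assertions.

For the third, cover the event by a bounded number of events $\mathcal A$ on which $X-T(U')$ has component at least $t/2$ along a fixed unit vector. Let $Y$ be the trace of the last matrix in the list. Given that both samples lie in $\mathcal A$, the mean of $Y$ is at least $t^2/4$. Jensen's inequality gives $\nu_{U'}(\mathcal A)^2e^{N\tau t^2/4}\le e^{KN\tau^2}$, and we optimize over $\tau$.
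\end{proof}

\section{Conditional average number of optima}\label{s4}

We begin by discarding two classes of states. With $\kappa=(p-1)/p$, the unconditional density of $x$ is, for any $\mu$,
\begin{equation}\label{plain}
\prod_i\phi(x_i-\mu\sigma_i)\,\exp N\Big[-\frac{\mu^2}{2(p-1)}+\frac{(\kappa\,\sigma\cdot x-\mu)^2}{2\kappa}+o(1)\Big].
\end{equation}
Take $\mu$ close to $\kappa\,\sigma\cdot x$. By (B), the states with $\kappa\,\sigma\cdot x\notin I'$ have total weight at most $e^{N(f-c)}$ with high probability, for some $c>0$.

Next divide the states into finitely many small cells according to $(P\sigma,Px)$. For two independent states drawn from a cell in proportion to their weights, the mean of $\sigma\cdot\sigma'$ is the squared norm of the mean of $\sigma$. It is therefore at least $|P\sigma|^2-o(1)$, and the same holds for $x$. Suppose that $|P\sigma|^2>(1+1/(2p))\rho$ or $|Px|^2>2L^3\rho$ in the cell. Then far pairs carry a fraction of its squared weight that is bounded below. By (C) and Markov's inequality, these cells also have total weight at most $e^{N(f-c)}$, after decreasing $c$.

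For a remaining state and a given $\mu$, define
\[
m'=P\sigma,\qquad v=\frac{x-G(m')-\lambda\sigma}{s},\qquad U'=(m',n')=PX .
\]
Then $U'\in\cB$. Put $Q=X\cdot X$, $A'=U'\cdot U'$, $\delta C=\nabla\Gamma(A')-C$ and $(y',z')=\zeta(U')$. Since
\[
(p-1)Q_{12}-\mu=p(\kappa\,\sigma\cdot x-\mu)+O(K\sqrt\eta),
\]
the left side changes sign as $\mu$ crosses $I$. We assign the state to a grid point $\mu$ at which it is $o(1)$.

The conditional density $\pi(x|\sigma)$ is bounded by means of the identity
\begin{equation}\label{dual}
-\tfrac12(x-\bar x)\cdot\Sigma_\sigma^{-1}(x-\bar x)
=-v\cdot(x-\bar x)+\tfrac12v\cdot\Sigma_\sigma v-\tfrac12\big|\Sigma_\sigma^{-1/2}(\Sigma_\sigma v-x+\bar x)\big|^2 .
\end{equation}
By (\ref{mean}), (\ref{cov}) and the homogeneity of $\Gamma$,
\begin{align*}
v\cdot(x-\bar x)&=sQ_{22}+\lambda Q_{12}-\sigma\cdot y'+o(1),\\
v\cdot\Sigma_\sigma v&=Q_{22}+(p-1)Q_{12}^2+(p-1)\Gamma(A')-(C+\delta C):Q,\\
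N^{-1}\ln\det\Sigma_\sigma&=\ln(s-\delta C_{22})+o(1).
\end{align*}
Dropping the last term of (\ref{dual}) and using $Q_{11}=1$, we obtain
\begin{equation}\label{dens}
\pi(x|\sigma)\le e^{N(\Psi+o(1))}\prod_ie^{y'_i\sigma_i}\phi_s(x_i-z'_i-\lambda\sigma_i),
\end{equation}
where
\[
\Psi=\tfrac12\Big[(p-1)\Gamma(A')-C_{11}-\delta C:Q-\ln\Big(1-\frac{\delta C_{22}}s\Big)\Big]
+\frac{[\mu-(p-1)Q_{12}]^2-\mu^2}{2(p-1)} .
\]

Divide the states assigned to $\mu$ into small cells according to $U'$, and replace $U'$ by the centre of its cell. By (\ref{dens}), the conditional mean weight of a cell is at most the $\nu_{U'}$-integral over the cell of $\exp N[\E\ln Z(\zeta(U'))+\Psi+o(1)]$.

We expand this exponent about $A'=A$. By (\ref{Gam}), $|\delta C|\le K\eta|A'-A|$. Taylor's formula and homogeneity give
\[
(p-1)\left[\Gamma(A')-\Gamma(A)\right]-A:\delta C=O(K\eta|A'-A|^2).
\]
Combining this with (\ref{RS}) and (\ref{dlnZ}) yields
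\[
\E\ln Z(\zeta(U'))+\Psi=F(\mu)-\tfrac12\,\delta C:(Q-\bar Q)+O(K\eta|A'-A|^2)+o(1),
\]
where $\bar Q$ is the mean of $Q$ under $\nu_{U'}$. Here the linear term of the logarithm in $\Psi$ has cancelled the term $\mathrm{diag}(0,1/s)$ of (\ref{dlnZ}). By the Cauchy--Schwarz inequality and Lemma~\ref{LD}, the conditional mean weight of the cell is at most
\begin{equation}\label{cell}
\exp N\left[F(\mu)+K\eta|A'-A|^2+o(1)\right]\;\nu_{U'}(\text{cell})^{1/2}.
\end{equation}

It remains to show that a cell away from $U$ is improbable. Let
\[
B=U'\cdot U,\qquad d=|U'-U|,\qquad D=|B-A|+d^2,
\]
so that $|A'-A|\le2D+o(1)$. There are two cases.

Suppose that $|B-A|\ge D/2$. On the cell, $X\cdot T(U)=B+o(1)$ by (\ref{fix}). The mean of this matrix is $T(U')\cdot T(U)$. Gaussian interpolation between $(\zeta(U'),\zeta(U))$ and $(\zeta(U),\zeta(U))$ shows that the mean is $A+O(K\eta D)+o(1)$. The deviation is thus at least $D/4-o(1)$.

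Suppose instead that $d^2\ge D/2$. By (\ref{contr}) and (\ref{fix}), on the cell we have
\[
|P(X-T(U'))|\ge d-|U-T(U')|-o(1)\ge d/2-o(1).
\]

In both cases Lemma~\ref{LD} gives $\nu_{U'}(\text{cell})\le e^{-N(D^2/K-o(1))}$. This dominates the correction in (\ref{cell}), by (\ref{small}). The conditional mean weight of the cell is therefore at most
\begin{equation}\label{upper}
\exp N\Big[f-\frac{(\mu-\mu_*)^2+|U'-U(\mu)|^4}{K}+o(1)\Big].
\end{equation}

Henceforth $\mu=\mu_*$, $U=(m,n)=U(\mu_*)$, $\nu=\nu_U$ and $v=(x-G(m)-\lambda\sigma)/s$. Call an admissible state \emph{$t$-regular} if $|PX-U|\le t$ and $|(p-1)\,\sigma\cdot v-\mu_*|\le t$. We sum (\ref{upper}) over the cells and apply Markov's inequality. With high probability, the admissible states have total weight at most $e^{N(f+o(1))}$, and those that are not $t$-regular have weight at most $e^{N(f-c(t))}$. The constant $c(t)>0$ is uniform for small $\gamma$.

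\section{Conditional average number of pairs of optima}\label{s5}

Consider two $t$-regular states that do not form a far pair, and let $R=X^1\cdot X^2$. Since $|G(m)|\le K\rho+o(1)$, we have $|R_{11}|\le\rho$, and the other entries of $R$ are at most $K\rho$ in size. Thus (\ref{Gam}) applies on the segment from $A$ to $R$. The conditional cross covariance of $x^1$ and $x^2$ has norm at most $K\eta$, so their joint law is non-degenerate.

Apply (\ref{dual}) to this joint law, with the test vector $(v^1,v^2)$. Each state contributes its own factor (\ref{dens}), with $U'=U+O(t)$. Two new terms appear in the exponent. The first is the cross term (\ref{cov}). Up to $O(Kt)+o(1)$ it equals
\[
\Gamma(R)-\Gamma(A)-\nabla\Gamma(A):(R-A)=O(K\eta|R-A|^2).
\]
The second comes from the determinant. To the same accuracy it equals
\[
-\tfrac12\ln\left[1-(R_{11}^{p-1}-q^{p-1})^2/s^2\right]=O(K\eta|R-A|^2).
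\]
The joint density times the weight of the pair is therefore at most
\[
\exp N\left[2f+K\eta|R-A|^2+Kt+o(1)\right]
\]
times the density of $\nu\otimes\nu$.

Under $\nu\otimes\nu$ the mean of $R$ is $A+o(1)$, so Lemma~\ref{LD} applies. For every $u\ge0$, the $t$-regular pairs that are not far and have $|R-A|\ge u$ have conditional mean weight at most
\begin{equation}\label{second}
\exp N\left[2f-u^2/K+Kt+o(1)\right].
\end{equation}
By (C) and Markov's inequality, the far pairs have conditional mean weight at most $e^{N(2f-c/2)}$ with high probability.

\section{Typical number of optima}\label{s6}

For the lower bound fix a small $\gamma>0$. Call $(\sigma,x)$ \emph{typical} if $N^{-1}\sum_iv_i^4\le K$, and if $X\cdot X$ and the scalar products of $X$ with ${\bf1}$, the $e_j$ and the $G_a$ are within $N^{-1/4}$ of their $\nu$-means. By the inequalities of Markov and Chebyshev, this has $\nu$-probability at least $1/2$. A typical state in the support of $\nu$ is admissible and has energy density $\epsilon_*+o(1)$. By (\ref{stat}) and (\ref{fix}) it is $o(1)$-regular.

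We claim that (\ref{dens}) is an equality for typical states. Write $r_*=\mu_*/(p-1)$. Then $\E\,\partial_y\langle\sigma\rangle=1-q+o(1)$ and $\E\,\partial_z\langle\sigma\rangle=r_*-r+o(1)$. Gaussian integration by parts gives, for $b$ in the unit ball of $V$,
\begin{equation}\label{stein}
G(b)\cdot\sigma=(p-1)(1-q)(b\cdot m)^{p-2}\,b\cdot n+(r_*-r)(b\cdot m)^{p-1}+o(1).
\end{equation}
The same holds for the derivative in $b$. At $b=m$ it gives $DG(m)^T\sigma=\Omega+o(1)$, where
\[
\Omega=(p-1)\left\{(1-q)\left[q^{p-2}n+(p-2)q^{p-3}r\,m\right]+(r_*-r)q^{p-2}m\right\}.
\]
On the other hand, differentiating the quadratic form (\ref{cov}) in $v$ gives
\[
\Sigma_\sigma v=sv+[(p-1)r_*-C_{12}]\,\sigma-\Omega+o(1)=x-\bar x+o(1).
\]
The last term of (\ref{dual}) is thus $o(1)$, which proves the claim. Hence the typical states have conditional mean weight at least $e^{N(f-o(1))}$.

Fix a small $\alpha>0$. Call $\sigma$ a \emph{well} if every state $\sigma'$ at Hamming distance $\lfloor\alpha N\rfloor$ from it satisfies $\epsilon(\sigma')\ge\epsilon(\sigma)+\gamma\alpha$.

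\begin{lemma}\label{well}
There is $\alpha_0>0$, depending only on $L$ and $\gamma$, such that for $\alpha<\alpha_0$ the following holds. Given $\cF$ and $\nabla H(\sigma)=x$, with $(\sigma,x)$ typical and admissible, $\sigma$ is a well with probability at least $1/2$.
\end{lemma}

\begin{proof}
Put $\tau=\sigma'-\sigma$. The part of $\epsilon(\sigma')-\epsilon(\sigma)$ that is linear in $\tau$ is $-(x+h{\bf1})\cdot\tau\ge2\gamma\alpha-o(1)$. It suffices to bound the Taylor remainder of $H(\sigma')/N$ by $K\alpha^{5/4}+o(1)$, simultaneously for all $\sigma'$.

The remainder has variance at most $K|\tau|^4/N\le K\alpha^2/N$, and conditioning can only reduce it. A union bound over the $e^{NS(\alpha)}$ choices of $\sigma'$ bounds its fluctuations by $K\alpha\sqrt{S(\alpha)}\le K\alpha^{5/4}$.

Since $\Sigma_\sigma^{-1}(x-\bar x)=v+o(1)$, the conditional mean of $H(\sigma')/N$ is, up to $o(1)$ in value and gradient,
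\[
G(P\sigma')\cdot\sigma+G(P\sigma')\cdot\tau+(R^{p-1}-R_V^{p-1})\,\sigma'\cdot v-(p-1)R_V^{p-2}(R-R_V)\,\sigma'\cdot n .
\]
Here $R=\sigma'\cdot\sigma$ and $R_V=\sigma'\cdot m$. By (\ref{stein}), all terms but the second are polynomials in the scalar products of $\sigma'$ with $\sigma$, $v$, $m$ and $n$. Each of these four vectors is within $o(1)$ of a vector with fourth moment at most $K$. By H\"older's inequality, its scalar product with $\tau$ is at most $K\alpha^{3/4}+o(1)$. These terms therefore have remainder at most $K\alpha^{3/2}+o(1)$.

The second term has remainder $[G(P\sigma')-G(P\sigma)]\cdot\tau$. Uniformly over the unit ball of $V$, the increments of $G$ have asymptotically Gaussian fourth moments. The increment here has variance at most $K\alpha$. H\"older's inequality bounds the remainder by $K\alpha^{5/4}+o(1)$.
\end{proof}

The typical wells thus have conditional first moment at least $e^{N(f-o(1))}$. By Section~\ref{s5}, with $u=0$ and $t=o(1)$, their second moment is at most $e^{N(2f+o(1))}$. The Paley--Zygmund inequality shows that, with probability at least $e^{-o(1)N}$, there are at least $e^{N(f+\beta\epsilon_*-o(1))}$ wells of energy density $\epsilon_*+o(1)$. This event depends on $\tilde J$ alone.

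We now use Gaussian isoperimetry \cite{Borell}: a standard Gaussian vector lies, with high probability, within Euclidean distance $(\sqrt{2a}+a')\sqrt N$ of any given set of measure at least $e^{-aN}$, for fixed $a,a'>0$. A change of $\tilde J$ by $o(1)\sqrt N$ changes every energy density by $o(1)$. So with high probability $\cH$ has the same number of wells, with barrier at least $\gamma\alpha N/2$.

For each such well, the lowest state in the Hamming ball of radius $\lfloor\alpha N\rfloor$ is not on the boundary of the ball. It is therefore an exact optimum of $\cH$. Its energy density differs from that of the well by $O(K\sqrt\alpha)$, and each optimum arises from at most $e^{NS(\alpha)}$ wells. Letting $\alpha\to0$ and then $\gamma\downarrow0$ gives the lower bound in the following statement, in which $f$, $q$ and $\epsilon_*$ are evaluated at $\gamma=0$ and $\mu=\mu_*$.

\begin{proposition}
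Assume {\rm(\ref{small})} and {\rm(A)--(C)}. For every $u>0$ and all sufficiently small $\delta>0$, the following holds with high probability. The number $\mathcal N$ of optima with energy density within $\delta$ of $\epsilon_*$ satisfies
\[
\left|N^{-1}\ln\mathcal N-f-\beta\epsilon_*\right|\le u,
\]
and all but an exponentially small fraction of the pairs of these optima have $|\sigma\cdot\sigma'-q|\le u$. If $\beta=0$, the same is true of the set of all optima with energy density in $E$.
\end{proposition}

The upper bound is that of Section~\ref{s4}, with $\gamma\uparrow0$. For the overlap, choose $t$ so small that $Kt<u^2/(2K)$ in (\ref{second}). Consider the pairs that are far, contain a state that is not $t$-regular, or have $|R-A|\ge u$. Their total weight is at most $e^{N(2f-c')}$, with $c'>0$ independent of $\delta$ and of the small negative $\gamma$. Comparison with the lower bound completes the proof.

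\section{Weak fields}\label{s7}

Let $\omega=\phi/\Phi$ and $\ell=\mu+\beta/p$. At $h=\gamma=0$ the solution of (\ref{RS}) is $A=0$, and
\[
F_a(\mu)=-\frac{\mu^2}{2(p-1)}+\frac{\beta\mu}{p}+\frac{\beta^2}{2p^2}+\ln2\Phi(\ell).
\]
This function has $F_a''\le-1/(p-1)$. At its maximum, $\beta=\ell-(p-1)\omega(\ell)$ and $\epsilon_*=-[\ell+\omega(\ell)]/p$. Both are strictly monotone in $\ell$. Each $\epsilon_0<0$ thus corresponds to a unique $\beta_0$, and the annealed exponent at that energy is $f_a(\epsilon_0)=\max F_a+\beta_0\epsilon_0$. The typical energy $\epsilon_t$ corresponds to $\beta_0=0$.

Let $g(q,\epsilon)$ be the exponent of the mean number of pairs with overlap $q$ and energy densities $\epsilon$, at $h=\gamma=0$. It is defined by taking the upper limit in $N$ and then shrinking the windows in $q$ and $\epsilon$. This is the quantity studied in \cite{OF}. Their regime of zero overlap is described by
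\begin{equation}\label{crit}
f_a(\epsilon_0)>0,\qquad g(q,\epsilon_0)<2f_a(\epsilon_0)\quad\text{for }0<|q|<1 .
\end{equation}

We show that (\ref{crit}) implies (A)--(C) near $(\beta,h)=(\beta_0,0)$. Choose $I$ around the maximizer of $F_a$, then $L$, then $\rho$ satisfying (\ref{small}). Let $E$ be a short interval around $\epsilon_0$. Conditions (A) and (B) hold by continuity.

On $E$ the weights are constant up to a small exponential factor. For (C) it is therefore enough to show that the mean number of far pairs has exponent strictly below $2f_a(\epsilon_0)$. Take a small $\rho_1<\rho$ and distinguish three ranges.

If $|\sigma\cdot\sigma'|>1-\rho_1$, we drop the constraints on $\sigma'$. The exponent is at most $f_a(\epsilon_0)+S(\rho_1/2)$, up to a small error, and this suffices.

If $|\sigma\cdot\sigma'|<\rho_1$, the joint density of $(x,x')$ is within a factor $e^{K\rho_1N}$ of the product of two densities (\ref{plain}). Under the resulting product measure the four overlaps have means that vanish with $h$ and $\gamma$, by symmetry. Being far has exponentially small probability, at a rate that does not depend on $\rho_1$. This suffices when $\rho_1$ is small.

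If $\rho_1\le|\sigma\cdot\sigma'|\le1-\rho_1$, the joint covariance is uniformly non-degenerate. Indeed, its eigenvalues depend continuously on the overlap and not otherwise on $N$. A null vector would give $(v\cdot b)(\sigma\cdot b)^{p-1}+(v'\cdot b)(\sigma'\cdot b)^{p-1}=0$ for all $b$, which forces $v=v'=0$ when $p\ge3$. The translation $x\mapsto x+h{\bf1}-\gamma\sigma$ reduces the constraints to those at $h=\gamma=0$, and changes the exponent by $O(|h|+|\gamma|)$. Now (\ref{crit}) and compactness give the claim, for $E$, $h$ and $\gamma$ small enough.

We next prove (\ref{crit}) at $\epsilon_0=\epsilon_t$ for every $p\ge3$. Let $\mu_0$ solve $\mu_0=(p-1)\omega(\mu_0)$, and put $\omega_0=\omega(\mu_0)$, $a_0=-\ln\Phi(\mu_0)$ and $b_0=\mu_0\omega_0$. Then $f_a(\epsilon_t)=\ln2-a_0-b_0/2$. Since $\omega(3/4)>3/8$, we have $\mu_0>3/4$. Hence
\[
a_0<-\ln\Phi(3/4)<0.26,\qquad b_0\le\phi(1)/\Phi(3/4)<0.32,
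\]
and in particular $f_a(\epsilon_t)>0$.

Take two states with overlap $q\in(0,1)$, and let $\tau_i=\sigma_i^1\sigma_i^2$. The stabilities $\Delta^a_i=\sigma^a_ix^a_i$ of one state have covariance $\delta_{ij}+(p-1)/N$. Their cross covariance is
\[
q^{p-1}\tau_i\delta_{ij}+(p-1)q^{p-2}\tau_i\tau_j/N .
\]
In the joint covariance, the last term has one positive and one negative eigenvalue. Deleting the negative one increases the covariance by a matrix of rank one. The original density is then at most a constant times the new one. We may therefore take
\[
\Delta_i^a=\chi_i^a+M_a+M\tau_i .
\]
Here $(\chi_i^1,\chi_i^2)$ are independent standard Gaussian pairs with correlation $q^{p-1}\tau_i$. The shifts $M_1$, $M_2$ and $M$ are independent Gaussians, of variances $(p-1)/N$, $(p-1)/N$ and $(p-1)q^{p-2}/(2N)$.

Two standard Gaussians with correlation $c$ lie below $t_1$ and $t_2$ with probability at most $[\Phi(t_1)\Phi(t_2)]^{1/(1+\max(c,0))}$. This is hypercontractivity for $c\ge0$ \cite{Nelson} and Slepian's inequality for $c<0$ \cite{Slepian}. Apply it at each site, use the tangent bound $\ln\Phi(t)\le-a_0+\omega_0(t-\mu_0)$, and average over the shifts. The probability that both states are stable has exponent at most
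\[
-2a_0-b_0+2a_0d+b_0\left[d^2+q^{p-2}(q-d)^2\right],\qquad d=\frac{(1+q)q^{p-1}}{2(1+q^{p-1})}.
\]

Now $2d\le q^2(1+q)/(1+q^2)<1.21q^2$. Also $\theta=d/q$ lies in $[q^{p-2}/2,1/2]$, so the bracket is at most $q^2[\theta^2+2\theta(1-\theta)^2]\le q^2/2$. There are at most $4^Ne^{-Nq^2/2}$ pairs with overlap $q$. Thus, at every energy,
\begin{equation}\label{gq}
g(q,\epsilon)\le2f_a(\epsilon_t)-0.02\,q^2 .
\end{equation}

For even $p$, negative $q$ follows by reversing one state. For odd $p$ and $q<0$, the shift $M\tau_i$ enters the two states with opposite signs and cancels in the tangent bound. The term $q^{p-2}(q-d)^2$ is then absent, and $d$ is smaller than its value at $|q|$. So (\ref{gq}) holds in all cases.

Finally, $\epsilon_*$ is continuous in $(\beta,h)$ and strictly monotone in $\beta$ at $h=0$. It therefore takes every value near $\epsilon_0$ when $h$ is small. When $\beta=0$, the optima with energies outside $E$ are negligible by (\ref{plain}). The Proposition now gives our first result.

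\begin{theorem}\label{weak}
Let $p\ge3$, and let $\epsilon_0$ satisfy {\rm(\ref{crit})}; the typical energy $\epsilon_0=\epsilon_t$ always does. For every $(\epsilon,h)$ in a neighbourhood of $(\epsilon_0,0)$ there is $\beta$ near $\beta_0$ with $\epsilon_*=\epsilon$. Let $\mathcal N(\epsilon,\delta)$ count the optima with energy density within $\delta$ of $\epsilon$. As $N\to\infty$ and then $\delta\to0$,
\[
N^{-1}\ln\mathcal N(\epsilon,\delta)\to f+\beta\epsilon,\qquad\sigma\cdot\sigma'\to q
\]
in probability, where $\sigma,\sigma'$ are drawn independently and uniformly from these optima, and $f$ and $q$ are given by {\rm(\ref{RS})} and {\rm(\ref{F})}. For all sufficiently small $h$, the same limits hold with $\beta=0$ for the set of all optima.
\end{theorem}

The formula is easily expanded at $\beta=0$. As $h\to0$ and $\mu\to\mu_0$, we have $m_0\sim\omega_0h$ and $n_0\sim-\mu_0\omega_0h$, so that $C=O(h^{2p-2})$. Integrating (\ref{dF}) gives $F=F_a-\frac12p\,m_0^{2p-2}n_0^2+O(h^{4p-4})$. Hence
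\begin{equation}
q\sim\omega_0^2h^2,\qquad\max F_a-f\sim\frac{p(p-1)^2}{2}\,\omega_0^{2p+2}\,h^{2p}.
\end{equation}
The quenched and annealed exponents thus separate at order $h^{2p}$, with an explicit coefficient.

\section{Large $p$}\label{s8}

Now let $\beta=0$ and $h\ge0$, and let $c_1,c_2,\dots$ denote absolute constants. The annealed function is
\[
F_a(\mu)=-\frac{\mu^2}{2(p-1)}+\ln\left[\Phi(\mu+h)+\Phi(\mu-h)\right].
\]
Define $f_g(h)=\max_{\mu\ge h}F_a(\mu)$, which is non-increasing in $h$, and let $h_p$ be its largest zero. We have $f_g(h)\le\ln2-h^2/(2(p-1))$. The trial value $\mu=h+2\sqrt{\ln p}$ gives a matching lower bound, so
\[
h_p=\sqrt{2p\ln2}+O(\sqrt{\ln p}).
\]
Put $d_p=c_1\ln^2p/\sqrt p$. Lowering both $h$ and the optimal $\mu$ by $d_p$, starting from $h=h_p$, shows that for large $p$
\begin{equation}\label{fg}
f_g(h)\ge\frac{c_1\ln^2p}{3p}\qquad\text{for }h\le h_p-d_p .
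\end{equation}

For these fields take $L=10p$, $I=[h,p]$, $E=\mathbb R$ and $\rho=1-c_2\ln p/p$. Choose $c_2$ so that (\ref{small}) holds and $|F-F_a|\le p^{-2}$. On $I$ both arguments of $\Phi$ are non-negative. Hence $F_a''\le-1/(p-1)$, $0\le m_0\le1/3$ and $|n_0|<1/2$.

Outside $I'$ there are three ranges. For $\mu\le h-2\sqrt{\ln p}$ we have $F_a\le\Phi(\mu-h)\le p^{-2}$. For $\mu\ge p-1$ we have $F_a<0$. For $h-2\sqrt{\ln p}\le\mu\le h+1$, the value $F_a(\mu)$ is below $F_a(h+2\sqrt{\ln p})$ by at least $\ln2-\ln(1+\Phi(1))-O(\sqrt{\ln p/p})$, which exceeds $0.08$ for large $p$. With (\ref{fg}), this proves (A) and (B), and shows that $\max F_a=f_g$.

Since $|x|\le L$, a pair is far only if $|\sigma\cdot\sigma'|>\rho$. Dropping the constraints on $\sigma'$ bounds the exponent of far pairs, as $\gamma\uparrow0$, by
\[
f_g+S\Big(\frac{1-\rho}2\Big)\le f_g+\frac{c_3\ln^2p}{p}.
\]
By (\ref{fg}) this is less than $2f$ once $c_1$ is large enough, which proves (C).

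Because $f>0$, we have $\mu_*=O(\sqrt p)$. Equation (\ref{stat}) then gives $\phi(\mu_*-h)=O(p^{-1/2})$. Therefore $m_0\le1-\Phi(\mu_*-h)=O(p^{-1/2})$ and $q=O(1/p)$.

For $h\ge h_p-d_p$ we use the first moment. By (\ref{plain}), the mean number of optima with a fraction $a$ of spins opposite to the field has exponent at most
\[
\max_\mu\Big[S(a)+(1-a)\ln\Phi(\mu+h)+a\ln\Phi(\mu-h)-\frac{\mu^2}{2(p-1)}\Big].
\]
The bracket equals $F_a(\mu)$ minus the relative entropy of $a$ with respect to $(1-m_0)/2$. Put $a_h=2e^{1-h^2/8}$ and consider four ranges of $\mu$.
\begin{itemize}
\item For $\mu<h/2$, the bracket is at most $a(1-\ln a-h^2/8)$, which is negative for $a\ge a_h$.
\item For $h/2\le\mu\le h-2\sqrt{\ln p}$, it is at most $p^{-2}-h^2/(8p)<0$.
\item For $h-2\sqrt{\ln p}\le\mu\le h$, it is at most $\ln(3/2)-\ln2+O(\sqrt{\ln p/p})<0$.
\item For $\mu\ge h$, it is at most $f_g(h)$, which is negative if $h>h_p$. Moreover $(1-m_0)/2\ge1/3$. For $a\le1/4$, Pinsker's inequality therefore bounds it by $f_g(h)-1/72$, which is negative for all $h\ge h_p-d_p$.
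\end{itemize}
Together with the Proposition, these bounds give our second result.

\begin{theorem}\label{large}
There are absolute constants $p_0$ and $c_1$ such that the following holds for $p\ge p_0$, with $d_p=c_1\ln^2p/\sqrt p$ and $a_h=2e^{1-h^2/8}$.
\begin{enumerate}
\item[(i)] If $0\le h\le h_p-d_p$, the total number $\mathcal N$ of optima satisfies $N^{-1}\ln\mathcal N\to f>0$ in probability, where $f$ is given by {\rm(\ref{F})} with $\beta=0$ and $I=[h,p]$. The overlap of two independent uniformly chosen optima converges in probability to $q$, and $q=O(1/p)$ uniformly in $h$.
\item[(ii)] If $h>h_p$, then with high probability every optimum has at most $a_hN$ spins opposite to the field. Any two optima then have overlap at least $1-4a_h$.
\item[(iii)] If $h\ge h_p-d_p$, then with high probability no optimum has between $a_hN$ and $N/4$ spins opposite to the field.
\end{enumerate}
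\end{theorem}

Part (iii) shows that the change inside the window is abrupt: at no field there do optima of intermediate magnetization connect the two regimes. In the units of \cite{OF}, the transition lies at $h\sim p\sqrt{\ln2}$ and is located to within $O(\ln^2p)$.

\section{Conclusion}\label{s9}

The moment calculations of \cite{OF} describe averages over the couplings. We have shown that, in two regimes of non-zero field, a typical landscape is described exactly by the replica-symmetric equations (\ref{RS}) and (\ref{F}). The count concerns exact optima, with no unstable spins allowed. The parameter $q$ is the overlap that one would measure between two optima of a single sample. For large $p$ the jump of this overlap with the field is a property of typical samples.

Several questions remain. The neighbourhoods in Theorem~\ref{weak} and the constant $p_0$ are not explicit. We have proved (\ref{crit}) only at the typical energy, which suffices for an interval of energies around it; the wider range reported in \cite{OF} rests on their numerical solution. The argument does not cover $p=2$, where the parameter $\eta$ is not small. Nor does it determine the number of polarized optima above $h_p$, or the behaviour at low energies, where (\ref{crit}) fails and replica symmetry breaking may be needed.

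\end{document}
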